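\documentclass[aps,prc]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\bf Vector meson photoproduction amplitudes from the radiative decay channel with polarized beam and target}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine what the decay distribution of $V\to P\gamma$ reveals about vector meson photoproduction for each of the sixteen combinations of beam and target polarization. For a polarized beam, the eleven measurable density matrix elements are shown to be physical if and only if the distribution never exceeds $3/2$ of its angular average. This region is given in closed form. The same criterion is exact in nine further experiments and insufficient in the remaining six. The twelve production amplitudes are generically reduced to a finite set, apart from an overall phase and a rotation of the recoil spin, precisely when linear beam polarization is combined with transverse target polarization. Four solutions then remain, and one additional asymmetry selects the true one. The vector polarization of the meson, which is absent from the decay distribution, can thus be derived from it, and we give an explicit formula. All results also apply to the hadronic decays.
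\end{abstract}

\maketitle

\section{Introduction}

Vector meson photoproduction is studied both as a source of nucleon resonances and as a probe of $t$-channel exchanges~\cite{review}. Density matrix elements have been measured with polarized photons at ELSA and JLab~\cite{wilson,hu,gluex}, in the first case through $\omega\to\pi^0\gamma$. Data on polarized targets also exist~\cite{eberhardt,roy}. The reaction has twelve complex amplitudes at each energy and angle, and it is important to know how much of this information such experiments can supply without a model.

The density matrix formalism for polarized photons is due to Schilling, Seyboth and Wolf~\cite{schilling}. Zhao, Al-Khalili and Cole~\cite{zhao} extended it to the decay into a pseudoscalar meson and a photon, $V\to P\gamma$. They reported a kinematic correction to the beam asymmetry in the overall c.m.\ system, and suggested that this channel carries additional spin information. The radiative distributions were studied further by Titov and K\"ampfer~\cite{titov} and by Sarantsev {\it et al.}~\cite{sarantsev}. These works express the distribution in terms of the production mechanism. The inverse problem raises two questions which, to our knowledge, have remained open.

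The first is which distributions can occur. Necessary inequalities were listed in Ref.~\cite{schilling}. Kloet and Tabakin~\cite{kloet2} worked out the constraints for an unpolarized beam. Artru {\it et al.}~\cite{artru} formulated the positivity of the joint photon--meson density matrix. Their full conditions contain the unmeasured vector polarization of the meson, and they extracted necessary conditions from $2\times2$ minors.

The second is when the distributions determine the amplitudes. The corresponding problem for pseudoscalar mesons was solved by Chiang and Tabakin~\cite{chiang}. For vector mesons, Pichowsky, \c{S}avkl\i\ and Tabakin~\cite{pichowsky} classified all spin observables, including those which involve the vector polarization. Kloet, Chiang and Tabakin~\cite{kloet1} then showed that the usual decays do not analyze this polarization. They proposed relating it to accessible observables, and noted that this requires solving the complete experiment problem. Recently Leahy {\it et al.}~\cite{leahy} treated the general partial wave formalism for electroproduction. They counted observables and parameters, tested the inversion numerically, and showed that a continuous ambiguity persists without recoil polarimetry.

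In this work we give the exact physical region for every experiment with at most 18 observables, and the number of amplitude solutions for all sixteen beam--target experiments. In particular, a linearly polarized beam and a transversely polarized target generically fix every observable that does not involve the recoil spin, up to a fourfold ambiguity.

Section II gives the exact decay distribution and fixes the notation. The physical region is derived in Sec.~III, and the amplitudes are reconstructed in Sec.~IV. Section V is a summary. The more technical parts of the proofs are collected in the Appendix.

\section{Decay distribution for $V\to P\gamma$}

We work at fixed energy, production angle and meson mass, and assume parity conservation. The $y$ axis is normal to the production plane. The meson polarization carries a Cartesian index $j=x,y,z$ in its rest frame, with $z$ along its c.m.\ momentum ${\bf q}$. The beam polarization is labelled $\mu=\parallel,\perp$. The target and recoil spins are quantized along $y$, with signs $s$ and $f$.

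Put $\eta_x=\eta_z=\eta_\parallel=1$ and $\eta_y=\eta_\perp=-1$. Reflection in the production plane allows the amplitude $T_{jf,\mu s}$ only if $f=\eta_j\eta_\mu s$. The twelve surviving amplitudes are independent linear combinations of the helicity amplitudes. We contract them with a real vector $n$, the photon polarization vector $\epsilon$ and the target spinor $\psi$:
\begin{eqnarray}
\label{L}
L_f(n,\epsilon,\psi)&=&\sum_{j\mu s}T_{jf,\mu s}\,n_j\epsilon_\mu\psi_s\nonumber\\
&=&\psi_f\big[\epsilon_\parallel(n_xa^f_x+n_za^f_z)+\epsilon_\perp n_yc^f\big]
+\psi_{-f}\big[\epsilon_\perp(n_xb^f_x+n_zb^f_z)+\epsilon_\parallel n_yd^f\big].
\end{eqnarray}
Linear polarization corresponds to $\epsilon=(\cos\Phi,\sin\Phi)$. The phases of the target states are chosen so that real $\psi$ describes polarization transverse to the beam. If the recoil spin is not observed, the unnormalized meson density matrix $\rho$ satisfies
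\be
\label{F}
F(n,\epsilon,\psi)\equiv\sum_{jk}n_j\rho_{jk}n_k=|L_+|^2+|L_-|^2 .
\ee
With the phase space factor absorbed, $\sigma=\tr\rho$ is the polarized cross section.

In the meson rest frame, let the decay photon have direction $n=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$ and polarization $e$. The decay amplitude is proportional to $(n\times e^*)_j$. The sum over $e$ gives the projector $\delta_{jk}-n_jn_k$, so that
\be
\label{W}
W(n)=\frac{3}{8\pi}\,\big[\sigma-F(n)\big],\qquad \int W\,d\Omega=\sigma .
\ee
The distribution of the hadronic decays is $3F/4\pi$~\cite{schilling}. Each distribution therefore determines the other, and both measure only $\re\rho_{jk}$. The vector polarization, contained in $\im\rho_{jk}$, does not appear. In the convention of Ref.~\cite{schilling}, Eq.~(\ref{W}) reproduces Eqs.~(22) and (23) of Ref.~\cite{zhao}, and its Eqs.~(24) and (25) with the opposite overall sign.

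For the photon angles $(\theta_c,\phi_c)$ in the overall c.m.\ system, a boost with velocity $v=|{\bf q}|/q_0$ gives
\be
\frac{d\sigma}{d\Omega_c}=\frac{1-v^2}{(1-v\cos\theta_c)^2}\,W(n),\qquad
\cos\theta=\frac{\cos\theta_c-v}{1-v\cos\theta_c},\qquad \phi=\phi_c .
\ee
The prefactor is the Jacobian $d\Omega/d\Omega_c$, so the integral is $\sigma$ for every beam polarization. Hence
\be
\Sigma=\frac{\rho^1_{00}+2\rho^1_{11}}{\rho^0_{00}+2\rho^0_{11}}
\ee
at any $|{\bf q}|$, in agreement with Ref.~\cite{titov}. The ratio $W_b/W_a$ in Eq.~(33) of Ref.~\cite{zhao} is thus exactly 2. The correction found there comes from identifying the rest-frame photon momentum with ${\bf p}-{\bf q}/2$, which is not a Lorentz boost. We do not claim these preliminary formulas as new. They show that the information in the radiative channel is exactly the function $F$.

The beam can be unpolarized, circularly polarized, linearly polarized, or available in both forms. The target can be unpolarized, longitudinally polarized, transversely polarized, or available in both forms. This defines sixteen experiments. The function $F$ is affine in each polarization vector, so any known nonzero degree of polarization gives its values for pure states.

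Each term of $F$ is a product of a decay factor, a beam factor and a target factor. Those odd under the reflection are $n_xn_y$ and $n_zn_y$; $\sin2\Phi$ and the circular polarization; and the target components $P_x$ and $P_z$. A term is allowed if it has an even number of odd factors. Counting these terms gives the numbers $N$ of observables in Table~\ref{tab}.

Equation~(\ref{F}) is unchanged by $L_f\to e^{i\delta_f}L_f$. The common phase is unobservable, and $\delta_+-\delta_-$ rotates the recoil spin about $y$. We call amplitudes related in this way {\it equivalent}, so that 22 real parameters are to be found. A property is {\it generic} if it holds outside the zero set of a nonzero polynomial in the real and imaginary parts of the amplitudes.

\begin{table}[ht]
\caption{The number $N$ of real observables, including the cross section, and in parentheses the number of inequivalent solutions for generic amplitudes. The bound (\ref{bound}) characterizes the physical region exactly when $N\le18$.}
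\label{tab}
\begin{tabular}{l|cccc}
\hline\hline
Beam $\backslash$ target & unpolarized & longitudinal & transverse & both\\
\hline
unpolarized & 4 ($\infty$) & 6 ($\infty$) & 10 ($\infty$) & 12 ($\infty$)\\
circular & 6 ($\infty$) & 12 ($\infty$) & 18 ($\infty$) & 24 ($\infty$)\\
linear & 10 ($\infty$) & 18 ($\infty$) & 28 (4) & 36 (1)\\
both & 12 ($\infty$) & 24 ($\infty$) & 36 (1) & 48 (1)\\
\hline\hline
\end{tabular}
\end{table}

\section{Physical region of the density matrix elements}

Since $F\ge0$, the radiative distribution never exceeds $3/2$ of its angular average:
\be
\label{bound}
W(n)\le\frac32\,\frac{\sigma}{4\pi}.
\ee
This must hold for every $n$ and every pure polarization state of the kinds used in the experiment, with an unpolarized particle averaged over. It is stronger than $W\ge0$. For example, $\rho=\mathrm{diag}(0.6,0.6,-0.2)$ is unphysical but gives a strictly positive $W$. We now ask whether Eq.~(\ref{bound}) is the only constraint.

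Consider first an unpolarized target. Regard $a_j=(a_j^+,a_j^-)$, $b_j$, $c$ and $d$ as vectors in $\mathbb C^2$, and absorb the normalization into them. With $u=(n_x,n_z)$,
\be
\label{Fbeam}
F=|\epsilon_\parallel|^2(u^TAu+\beta n_y^2)+|\epsilon_\perp|^2(u^TBu+\alpha n_y^2)
+2n_y\re(\epsilon_\parallel\epsilon_\perp^*\,u\cdot m),
\ee
where, for $j,k\in\{x,z\}$,
\be
\label{gram}
A_{jk}=\re a_j^\dagger a_k,\quad \alpha=c^\dagger c,\quad
B_{jk}=\re b_j^\dagger b_k,\quad \beta=d^\dagger d,\quad
m_j=c^\dagger a_j+b_j^\dagger d .
\ee
To express these in the usual helicity elements~\cite{schilling}, put $\rho^\parallel=\rho^0-\rho^1$ and $\rho^\perp=\rho^0+\rho^1$. The polarization vectors $\mp(e_x\pm ie_y)/\sqrt2$ and $e_z$ give
\be
A=\begin{pmatrix}\rho^\parallel_{11}-\rho^\parallel_{1-1}&-\sqrt2\,\re\rho^\parallel_{10}\\
-\sqrt2\,\re\rho^\parallel_{10}&\rho^\parallel_{00}\end{pmatrix},\qquad
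\beta=\rho^\parallel_{11}+\rho^\parallel_{1-1},
\ee
\be
m_x=2\,(-\im\rho^2_{1-1}+i\,\im\rho^3_{1-1}),\qquad
m_z=2\sqrt2\,(-\im\rho^2_{10}+i\,\im\rho^3_{10}).
\ee
The quantities $B$ and $\alpha$ are obtained from $A$ and $\beta$ by replacing $\rho^\parallel$ with $\rho^\perp$. The normalization is $\tr A+\tr B+\alpha+\beta=2$, which leaves eleven independent elements.

Equation~(\ref{Fbeam}) is a Hermitian form in $\epsilon$. It is non-negative if and only if $A$ and $B$ are positive semidefinite, $\alpha,\beta\ge0$, and
$$
n_y^2\,|u\cdot m|^2\le(u^TAu+\beta n_y^2)(u^TBu+\alpha n_y^2)
$$
for all $u$ and $n_y$. Dividing by $n_y^2$ and taking the infimum over $n_y$, we obtain
\be
\label{region}
A\ge0,\quad B\ge0,\quad\alpha,\beta\ge0,\qquad
|u\cdot m|\le\sqrt{\alpha\,u^TAu}+\sqrt{\beta\,u^TBu}\quad\mbox{for all real }u .
\ee
Conversely, Appendix A constructs amplitudes for every set of elements that obeys Eq.~(\ref{region}). Appendix B treats the other experiments. The outcome is as follows.

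\medskip\noindent
{\bf Result 1.} {\it The eleven measurable elements for a polarized beam arise from parity-conserving amplitudes if and only if they satisfy Eq.~(\ref{region}). More generally, Eq.~(\ref{bound}) is necessary and sufficient in each of the ten experiments with $N\le18$. It is not sufficient in any of the other six.}
\medskip

The direction $u$ can be eliminated. For $g,h\ge0$, the infimum of $(1+\xi)g+(1+1/\xi)h$ over $\xi>0$ is $(\sqrt g+\sqrt h)^2$. The last inequality in Eq.~(\ref{region}) therefore says that
\be
D(\xi)=\xi^2\alpha A+\xi\,(\alpha A+\beta B-\re mm^\dagger)+\beta B
\ee
is positive semidefinite for all $\xi>0$. Taking the trace and the determinant, this is equivalent to
\be
\label{quartic}
|m|\le\sqrt{\alpha\,\tr A}+\sqrt{\beta\,\tr B},\qquad \det D(\xi)\ge0\quad\mbox{for }\xi>0 .
\ee
The test thus reduces to the sign of one polynomial of degree at most four. If only linear polarization is available, one sets $\im m=0$, and $\re m$ must lie in the vector sum of two filled ellipses.

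Two features are worth noting. First, the region is convex, so it also applies to data averaged over finite bins. Second, it cannot be found by checking a few standard beam orientations. Take $\rho^0_{11}=1/2$ and $\rho^1_{11}=-0.4$, with all other measurable elements zero except $\im\rho^2_{1-1}$. Positivity at $\Phi=0^\circ$, $45^\circ$, $90^\circ$ and $135^\circ$ allows $|\im\rho^2_{1-1}|\le0.5$, whereas the true limit is $0.3$.

The same parametrization gives the exact range of the vector polarization $P^V_y$ for an unpolarized beam and target, when the nine linear-polarization elements are known. We have $P_y^V=\im a_z^\dagger a_x+\im b_z^\dagger b_x$. The nine elements depend only on Euclidean scalar products in $\mathbb C^2=\mathbb R^4$, so each of the triples $(a_x,a_z,c)$ and $(b_x,b_z,d)$ may be rotated independently. A rotation that fixes $a_z$ can place the part of $a_x$ orthogonal to $a_z$ at any angle to $ia_z$. Hence $\im a_z^\dagger a_x$ takes exactly the values between $\pm\sqrt{\det A}$, and likewise for $b$. Therefore
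\be
\label{Pbound}
|P^V_y|\le\sqrt{\det A}+\sqrt{\det B},
\ee
and every value in this interval occurs. By Minkowski's determinant inequality, this sharpens the bound $|P_y^V|\le\sqrt{\det(A+B)}$, which is Eq.~(23) of Ref.~\cite{kloet2} in our notation.

\section{Amplitudes from beam--target double polarization}

We first show that linear beam polarization and transverse target polarization are both needed. Without the former, the data are determined by $F$ at photon helicity $+1$, since the other helicity gives its mirror image. For this $\epsilon$, Eq.~(\ref{L}) shows that $L_+$ and $L_-$ are two arbitrary bilinear forms in $n$ and $\psi$, whose coefficients are in one-to-one correspondence with the amplitudes. Any $U(2)$ mixing of the two forms preserves $F$. If they are linearly independent, only the diagonal mixings give equivalent amplitudes, and a two-parameter family of inequivalent solutions remains. Without transverse target polarization, the same argument applies with $\psi$ fixed along the beam. This proves the twelve entries $\infty$ in Table~\ref{tab}.

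Now take a linearly polarized beam and a transversely polarized target. Two perpendicular beam orientations and one target direction are enough if the azimuth of the production plane is fully covered. Indeed, their sum contains the azimuthal harmonics 0 and 1, and their difference the harmonics 1, 2 and 3. These separate the nine products of $(1,\cos2\Phi,\sin2\Phi)$ with $(1,P_x,P_y)$.

The experiment measures $F$ for all real $n$, $\epsilon$ and $\psi$. Write $L_+=l_1+il_2$ and $L_-=l_3+il_4$, where the $l_k$ are trilinear forms with real coefficients. Then
\be
\label{sos}
F=l_1^2+l_2^2+l_3^2+l_4^2 .
\ee
Parity requires $l_1,l_2\in{\cal V}_+$ and $l_3,l_4\in{\cal V}_-$. Here ${\cal V}_f$ is spanned by the six monomials $n_j\epsilon_\mu\psi_s$ with $\eta_j\eta_\mu s=f$.

We continue the measured polynomial (\ref{sos}) to complex arguments, regarded as points of the four-dimensional space ${\cal X}=\mathbb P^2\times\mathbb P^1\times\mathbb P^1$. A point is singular if $F$ and its gradient vanish there. We call $F$ {\it regular} if it has exactly twelve singular points and its Hessian in local coordinates is nondegenerate at each. This is a condition on the data alone. Appendix D shows that it holds for generic amplitudes.

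Suppose that $F$ is regular, and take any representation (\ref{sos}). Let ${\cal Z}$ be the set of common zeros of the four $l_k$. Every point of ${\cal Z}$ is singular for $F$, so ${\cal Z}$ is finite. The Hessian at such a point is $2\sum_k\nabla l_k\nabla l_k^T$, so the four gradients are independent. By B\'ezout's theorem the number of these simple zeros is the degree of ${\cal X}$, namely $4!/(2!\,1!\,1!)=12$. Hence ${\cal Z}$ is the whole singular set, and it is fixed by the data.

Appendix C shows that every trilinear form vanishing on ${\cal Z}$ is a linear combination of the $l_k$. Any second solution must therefore be $l'=Ol$, with $O$ a real $4\times4$ matrix. Near a point of ${\cal Z}$ the $l_k$ are local coordinates, so they obey no quadratic relation. Thus $\sum l_k'^2=\sum l_k^2$ forces $O^TO=1$. Since ${\cal V}_+\cap{\cal V}_-=0$, the matrix $O$ is block diagonal. Consequently
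\be
\label{four}
L'_f=e^{i\delta_f}L_f\quad\mbox{or}\quad L_f'=e^{i\delta_f}\bar L_f ,
\ee
independently for $f=+$ and $f=-$, where the bar conjugates the amplitudes. All four choices reproduce the data. They are inequivalent because the $l_k$ are linearly independent.

The same argument applies to small variations. If $\sum l_k\,\delta l_k=0$, differentiation at the points of ${\cal Z}$ shows that each $\delta l_k$ vanishes there. Then $\delta l=\Omega l$, with $\Omega$ antisymmetric and block diagonal, which is a change of the two phases. The map from amplitudes to observables therefore has rank 22.

It remains to distinguish the four solutions. Conjugating $L_f$ has the same effect on $|L_f|^2$ as conjugating $\epsilon$ and $\psi$, which reverses the circular polarization and $P_z$. Let $C=C_++C_-$ be a coefficient in $F$ or $\sigma$ that multiplies exactly one of these two polarizations, with $C_f$ coming from $L_f$. The four solutions predict $\pm C_+\pm C_-$. The true one is singled out whenever $C_+C_-(C_++C_-)\ne0$.

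For the element $\im\rho^3_{1-1}$, Eq.~(\ref{gram}) gives $C_f\propto\im(a_x^fc^{f*}+d^fb_x^{f*})$. For the asymmetry $G$, which multiplies $P_z\sin2\Phi$ in $\sigma$, Eq.~(\ref{L}) gives $C_f\propto f\,\im(a_x^fb_x^{f*}+a_z^fb_z^{f*}+c^fd^{f*})$. In both cases the condition is generic. We have proved the following.

\medskip\noindent
{\bf Result 2.} {\it With a linearly polarized beam and a transversely polarized target, generic amplitudes are determined up to equivalence and the four choices (\ref{four}). Either $\im\rho^3_{1-1}$ or $G$ generically selects the true solution. Every experiment lacking one of these two polarizations generically leaves a continuum of inequivalent solutions.}
\medskip

When all 48 observables are available, the inversion can be written in closed form. Define the two-component columns
\be
X_f=\binom{a^f_x}{b^f_x},\quad Z_f=\binom{a^f_z}{b^f_z},\quad Y_f=\binom{d^f}{c^f},\quad
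\chi_f=\binom{\psi_f\epsilon_\parallel}{\psi_{-f}\epsilon_\perp},
\ee
so that $L_f=\chi_f^T(n_xX_f+n_zZ_f)+n_y\chi_{-f}^TY_f$. Products of beam and target density matrices span all Hermitian $4\times4$ matrices. The experiment therefore measures every coefficient of $F$ as a Hermitian form in $(\chi_+,\chi_-)$. These coefficients are the $2\times2$ matrices
\begin{gather}
Q_f=X_fX_f^\dagger,\qquad R_f=Z_fZ_f^\dagger,\qquad U_f=Y_fY_f^\dagger,\qquad
S_f=X_fZ_f^\dagger+Z_fX_f^\dagger,\nonumber\\
K_x=X_+Y_+^\dagger+Y_-X_-^\dagger,\qquad K_z=Z_+Y_+^\dagger+Y_-Z_-^\dagger .
\end{gather}

For a $2\times2$ matrix $H$, put $\tilde H=(\tr H)1-H$. If $H=hh^\dagger$, then $\tilde Hh=0$ and $g^\dagger\tilde Hg=|\det(g,h)|^2$ for any column $g$. It follows that
\be
\label{proj}
gg^\dagger\,\tilde H\,(gk^\dagger+hk'^\dagger)=|\det(g,h)|^2\,gk^\dagger .
\ee
Assume that the measured quantities $\Delta_f=\tr(Q_f\tilde R_f)=|\det(X_f,Z_f)|^2$ are both nonzero. Equation~(\ref{proj}) gives
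\be
\label{XZ}
X_fZ_f^\dagger=Q_f\tilde R_fS_f/\Delta_f .
\ee
If $Y_-=0$, then $K_x$ and $K_z$ give the remaining products directly. Otherwise at least one of $X_+$ and $Z_+$, say $X_+$, is linearly independent of $Y_-$. Then
\be
\label{XY}
X_+Y_+^\dagger=\frac{Q_+\tilde U_-K_x}{\tr(Q_+\tilde U_-)},\qquad
Z_+Y_+^\dagger=\frac{(Z_+X_+^\dagger)(X_+Y_+^\dagger)}{\tr Q_+}.
\ee
Subtracting these from $K_x$ and $K_z$ gives $Y_-X_-^\dagger$ and $Y_-Z_-^\dagger$. All products of amplitudes with the same $f$ are now known.

\medskip\noindent
{\bf Result 3.} {\it If $\Delta_+\Delta_-\neq0$, the full beam--target experiment determines the amplitudes up to equivalence through Eqs.~(\ref{XZ}) and (\ref{XY}). In particular,}
\be
\label{Py}
P^V_y=\frac{2}{\sum_f\tr(Q_f+R_f+U_f)}\;\sum_{f=\pm}\frac{\im\tr(Q_f\tilde R_fS_f)}{\tr(Q_f\tilde R_f)} .
\ee
\medskip

Equation~(\ref{Py}) is a relation of the kind sought in Ref.~\cite{kloet1}, since its right-hand side contains only cross sections and tensor polarizations. Some nondegeneracy condition is unavoidable. If $Y_\pm=0$ and $Z_+=\zeta X_+\neq0$ with $\zeta$ not real, then $\zeta\to\zeta^*$ preserves all the data and changes $P_y^V$.

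The last phase, $\delta_+-\delta_-$, is fixed by measuring the in-plane recoil polarization vector in any one configuration where it is nonzero. Moreover, the parity rule is symmetric in $s$ and $f$, so all three results hold with target and recoil interchanged. In $\gamma N\to K^*\Lambda$ the hyperon decay analyzes all three spin components. A linearly polarized beam on an unpolarized target then generically determines the amplitudes, up to the overall phase and a rotation of the target spin about $y$.

\section{Summary}

We have studied the inverse problem for vector meson photoproduction observed through $V\to P\gamma$. The radiative and hadronic distributions measure the same function $F$, so the results apply to both, and the two channels can be combined in one fit.

For a polarized beam, Eqs.~(\ref{region}) and (\ref{quartic}) are necessary and sufficient conditions on the measurable density matrix elements. They imply every other model-independent inequality among these elements. With linear polarization, Eq.~(\ref{Pbound}) gives the exact range left for the vector polarization.

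Table~\ref{tab} classifies all beam--target experiments. The smallest one that leaves finitely many solutions uses a linearly polarized beam and a transversely polarized target, a combination already run for $\omega$ production~\cite{roy}. Its 28 observables generically fix the 22 parameters up to four choices, which one further asymmetry resolves. No polarimetry of the decay photon is needed, and the recoil spin is needed for only one angle.

The uniqueness statements concern exact data for a pure vector meson signal at one kinematic point. We have not estimated the statistics required, or the effects of background and finite bins. The inversion degenerates near special amplitudes; for instance, exact helicity conservation gives $\Delta_\pm=0$. It should therefore be most useful in the resonance region, where helicity conservation is strongly violated.

\section*{Appendix: Existence and uniqueness of the amplitudes}

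\subsection{Amplitudes for a polarized beam}

We show that Eq.~(\ref{region}) is sufficient. The statement is related to the decomposability of positive maps between $2\times2$ and $3\times3$ matrices~\cite{woronowicz}, and the first step is a two-term analogue of Douglas's factorization lemma~\cite{douglas}. We give a direct proof, which also yields amplitudes with the required number of nucleon spin states.

Put ${\cal A}=\alpha A$ and ${\cal B}=\beta B$. Let $M$ be the real $2\times2$ matrix with columns $\re m$ and $\im m$, so that $|u\cdot m|=|M^Tu|$. Let ${\cal K}({\cal A})$ be the compact convex set of real $2\times2$ matrices $V$ with $VV^T\le{\cal A}$. We claim that $M\in{\cal K}({\cal A})+{\cal K}({\cal B})$.

For a real $2\times2$ matrix $\Lambda$, put $E=(\Lambda^T{\cal A}\Lambda)^{1/2}$ and $E'=(\Lambda^T{\cal B}\Lambda)^{1/2}$. The set ${\cal K}({\cal A})$ contains ${\cal A}^{1/2}O$ for every orthogonal $O$. By polar decomposition, the maximum of $\tr(\Lambda^T{\cal A}^{1/2}O)$ is $\tr E$. The separation theorem for convex sets therefore reduces the claim to
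\be
\label{dual}
\tr(\Lambda^TM)\le\tr E+\tr E'\quad\mbox{for every }\Lambda .
\ee

Two positive semidefinite matrices can be diagonalized by one congruence. Hence there is a basis of unit vectors $e_1,e_2$, not necessarily orthogonal, such that
$$
E=\sum_k\lambda_ke_ke_k^T,\qquad E'=\sum_k\lambda'_ke_ke_k^T,\qquad\lambda_k,\lambda_k'\ge0 .
$$
Let $e^k$ be the dual basis, and put $u_k=\Lambda e^k$. Then $\Lambda=\sum_ku_ke_k^T$ and $u_k^T{\cal A}u_k=|Ee^k|^2=\lambda_k^2$. Similarly $u_k^T{\cal B}u_k=\lambda_k'^2$. Using Eq.~(\ref{region}),
$$
\tr(\Lambda^TM)=\sum_ku_k^TMe_k\le\sum_k|M^Tu_k|\le\sum_k(\lambda_k+\lambda'_k)=\tr E+\tr E' ,
$$
which is Eq.~(\ref{dual}).

We can thus write $m=w+w'$, with $\re ww^\dagger\le\alpha A$ and $\re w'w'^\dagger\le\beta B$. Suppose $\alpha>0$. Let $g_1$ and $g_2$ be the columns of the positive square root of $A-\re ww^\dagger/\alpha$, and put $g=g_1+ig_2$. The vectors
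\be
c=(\sqrt\alpha,\,0),\qquad a_j=(w_j/\sqrt\alpha,\ g_j),\qquad j=x,z,
\ee
where $g_x,g_z$ are the components of $g$, satisfy $c^\dagger c=\alpha$, $c^\dagger a_j=w_j$ and $\re a_j^\dagger a_k=A_{jk}$. If $\alpha=0$, then $w=0$, and the same construction works with the terms containing $w$ omitted. Applying it to $(B,\beta,w'^*)$ gives $b_j$ and $d$ with $b_j^\dagger d=w'_j$. All the relations (\ref{gram}) are then satisfied.

\subsection{The other polarization experiments}

{\it Unpolarized beam, both target polarizations.} Averaging Eq.~(\ref{F}) over the beam gives two squared moduli of the form $|\psi_+\,u\cdot g+\psi_-n_yh|^2$ and two of the form $|\psi_-\,u\cdot g+\psi_+n_yh|^2$, with independent coefficients $g\in\mathbb C^2$ and $h\in\mathbb C$. This is the problem just solved, with $\psi$ in place of $\epsilon$.

{\it Linear beam, longitudinal target.} The two target orientations are mirror images, so the data amount to one real biquadratic form in $n\in\mathbb R^3$ and $\epsilon\in\mathbb R^2$. For the fixed spinor $\psi$, the $L_f$ are two arbitrary complex bilinear forms. The data are therefore physical exactly when $F$ is a sum of four squares of real bilinear forms.

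We use a theorem of Blekherman, Plaumann, Sinn and Vinzant~\cite{bpsv}. Consider a nondegenerate irreducible real projective variety with Zariski-dense real points, whose degree equals its codimension plus one. Every non-negative quadratic form on it is a sum of $\dim+1$ squares of linear forms. The Segre variety $\mathbb P^2\times\mathbb P^1\subset\mathbb P^5$ has dimension 3, codimension 2 and degree 3. Its quadratic forms are the biquadratic forms above, so $F\ge0$ suffices.

{\it Circular beam, transverse target.} The same proof applies with $\epsilon$ and $\psi$ interchanged.

{\it Circular beam, longitudinal target.} The data are two quadratic forms in $n$, for parallel and antiparallel helicities. For each, $L_\pm$ are arbitrary complex linear forms, and the two pairs are independent. A non-negative quadratic form in three variables is a sum of three real squares, so again $F\ge0$ suffices.

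Each of the five remaining experiments with $N\le18$ is contained in one of the two experiments with $N=18$. Setting the unmeasured coefficients to zero preserves $F\ge0$, and the cases above apply.

Finally, the condition $F\ge0$ has a nonempty interior in the $N$-dimensional space of observables. The physical region is the image of a polynomial map and has dimension at most 22. The two cannot coincide when $N\ge24$. This completes the proof of Result 1.

\subsection{Trilinear forms through the twelve points}

Let the common zero set ${\cal Z}$ of $l_1,\dots,l_4$ consist of simple isolated points, and let ${\cal I}$ be its ideal sheaf. Write ${\cal O}(k)$ for the line bundle of degree $k$ on each factor of ${\cal X}$. Since ${\cal Z}$ has codimension four, the Koszul complex~\cite{hartshorne}
\be
0\to{\cal O}(-3)\to{\cal O}(-2)^{4}\to{\cal O}(-1)^{6}\to{\cal O}^{4}\to{\cal I}(1)\to0
\ee
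is exact. Splitting it into short exact sequences shows that $H^0({\cal O}^4)\to H^0({\cal I}(1))$ is onto if
$$
H^1({\cal O}(-1))=H^2({\cal O}(-2))=H^3({\cal O}(-3))=0 .
$$
Line bundles of degree $-1$ and $-2$ on $\mathbb P^2$ have no cohomology, so the K\"unneth formula gives the first two conditions. It also shows that ${\cal O}(-3)$ has cohomology only in degree $2+1+1=4$, which gives the third. Hence every trilinear form vanishing on ${\cal Z}$ is a constant linear combination of the $l_k$.

\subsection{Regularity for generic amplitudes}

Uniqueness of sums of squares up to orthogonal transformations has been studied for general forms on projective space by Ottaviani and Turatti~\cite{ottaviani}. Our forms are restricted by parity, so genericity must be checked within this class. We allow complex coefficients, $l\in{\cal V}_+^2\times{\cal V}_-^2\simeq\mathbb C^{24}$.

Let ${\cal Y}_f\subset{\cal X}$ be the set where all forms in ${\cal V}_f$ vanish. At every point of ${\cal X}$ some monomial $n_j\epsilon_\mu\psi_s$ is nonzero, so ${\cal Y}_+$ and ${\cal Y}_-$ are disjoint. At a point of ${\cal Y}_+$ this monomial belongs to ${\cal V}_-$. Changing $s$, changing $\mu$, or replacing $j$ by an index of opposite $\eta_j$ gives a monomial of ${\cal V}_+$, which must vanish. Thus $\epsilon$ and $\psi$ are basis vectors, and $n$ lies either along $y$ or in the $xz$ plane. Hence ${\cal Y}_+$ is a finite union of lines and points, and the same holds for ${\cal Y}_-$.

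Since ${\cal V}_-$ has no common zero on ${\cal Y}_+$, a general $l_3$ vanishes at finitely many points of ${\cal Y}_+$, and a general $l_4$ vanishes at none of those. Likewise, general $l_1$ and $l_2$ have no common zero on ${\cal Y}_-$. Outside ${\cal Y}_+\cup{\cal Y}_-$, the four values $l_k$ at a point can be varied independently by varying the coefficients. By generic smoothness~\cite{hartshorne}, all common zeros are then simple for $l$ in a nonempty Zariski-open set ${\cal U}$. By B\'ezout's theorem there are twelve of them.

Fix $l\in{\cal U}$ and consider the linear system spanned by
$$
l_1^2,\quad l_1l_2,\quad l_2^2,\quad l_3^2,\quad l_3l_4,\quad l_4^2 .
$$
Its base locus is ${\cal Z}$. By Bertini's theorem~\cite{hartshorne}, a general member has no singular point outside ${\cal Z}$. A general member has the form $\sum_k(gl)_k^2$ with $g\in GL_2(\mathbb C)\times GL_2(\mathbb C)$. Its Hessian at each point of ${\cal Z}$ is nondegenerate, because the gradients of the $(gl)_k$ are independent. Thus $gl$ gives a regular $F$ for all $g$ in a dense open set, and $l$ lies in the closure of the regular parameter set.

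The regular parameter set is therefore dense in $\mathbb C^{24}$. It is defined by polynomial conditions with quantifiers, so it is constructible by Chevalley's theorem. A dense constructible set contains the complement of the zero set of a nonzero polynomial. Such a polynomial cannot vanish identically on $\mathbb R^{24}$. Hence $F$ is regular for generic physical amplitudes.

\end{document}
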